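\documentclass[a4paper]{article}

\usepackage[leqno,intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{rem}[tm]{Remark}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}

\newcommand*{\omin}{\omega^{\mathrm{min}}}
\newcommand*{\omax}{\omega^{\mathrm{max}}}
\newcommand*{\tmin}{\theta^{\mathrm{min}}}
\newcommand*{\tmax}{\theta^{\mathrm{max}}}
\newcommand*{\il}{\ell}
\newcommand*{\ir}{{\mathfrak r}}
\newcommand*{\pf}{\mathfrak p}
\newcommand*{\qf}{\mathfrak q}
\newcommand*{\om}{\omega}
\newcommand*{\de}{\delta}
\newcommand*{\la}{\lambda}
\newcommand*{\La}{\Lambda}
\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\un}{\underline}
\newcommand*{\vp}{\varphi}
\newcommand*{\ve}{\varepsilon}
\newcommand*{\vr}{\varrho}
\newcommand*{\te}{\theta}
\newcommand*{\al}{\alpha}
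\newcommand*{\e}[1]{\mathrm e^{#1}}
\newcommand*{\Ev}{\mathbf E}
\newcommand*{\Pv}{\mathbf P}
\newcommand*{\Dc}{\mathcal D}
\newcommand*{\Cc}{\mathcal C}
\newcommand*{\Fc}{\mathcal F}
\newcommand*{\di}{\,\mathrm d}

\begin{document}

\title{Product blocking measures with unbounded densities and a threshold for the strong Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bal\'azs and Bowen showed that attractive nearest neighbor misanthrope processes have reversible product blocking measures when the state space is countable. They conjectured that, under suitable assumptions, this extends to infinite volumes with unbounded densities. We prove the conjecture for their whole family of models, with no growth condition on the rates. Finite systems with closed and with open boundaries converge to the same limit, and this is the only stationary strong Markov process with the given rates and the given blocking measure. The main tool is a bound, valid for all these rates, on how much a current changes when a distant bond is closed. We then ask whether one strong Markov dynamics can carry all the blocking measures of a model. For zero range and bricklayers processes we give a necessary and sufficient condition. The answer is yes for polynomial rates and no for exponential ones, where the process visits typical configurations of other blocking measures at exceptional times.
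\end{abstract}

\section{Introduction}

Besides its translation-invariant equilibria, the asymmetric simple exclusion process has reversible product distributions whose density increases in the direction of the drift (Liggett \cite{lig}). Bal\'azs and Bowen \cite[Theorem 3.1]{bb} found such blocking measures throughout a family of models related to the misanthrope processes of Cocozza-Thivent \cite{coco}. Their theorem needs a countable state space. The volume may thus be infinite to the right only if occupation numbers are bounded above, and infinite to the left only if they are bounded below. This excludes every zero range and bricklayers process on \(\Zb\). After their Corollary 3.4 they observe that the formal calculation survives without this restriction, and conjecture that under suitable assumptions a dynamics can be built for which the product measures are stationary. The later work \cite{abj,bfj} on these measures stays in the countable setting.

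The difficulty is that the density is unbounded, and the mean jump rate can grow exponentially with the distance from the origin. Classical constructions need bounded rates (see Kraaij \cite{kraaij}) or, for zero range, Lipschitz rates (Andjel \cite{and}). Bal\'azs, Rassoul-Agha, Sepp\"al\"ainen and Sethuraman \cite{brss} construct totally asymmetric zero range and bricklayers processes with at most exponential rates. Andjel, Armend\'ariz and Jara \cite{aaj} construct nearest neighbor zero range on \(\Zb\) with arbitrarily fast growing monotone rates. The last two results use configurations with bounded Ces\`aro means, a null set for our measures. We will also see that the limiting procedure of \cite{aaj} does not preserve the blocking measures, already for quadratic rates.

This paper has two goals. The first is to prove the conjecture with no extra assumption. For a fixed measure, the general theory of Dirichlet forms \cite{fot} would supply some reversible process, but it would not tell whether the rates and the measure determine that process. We construct the dynamics from Poisson clocks as a limit of finite systems, show that closed and open boundaries give the same limit, and deduce uniqueness. All of this comes from one inequality in finite volume, Theorem \ref{tm:close}.

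The second goal is the strongest natural reading of the conjecture. In the countable case a single Markov chain has all the blocking measures as stationary distributions, so one would expect a single strong Markov process to do the same here. This turns out to be false for the exponential bricklayers process, the example singled out in \cite{bb}. We determine exactly when it is true for zero range and bricklayers processes.

Section \ref{sc:mod} describes the models, Section \ref{sc:res} states the results, and Section \ref{sc:ex} applies them to examples. The finite volume inequality is proved in Section \ref{sc:close}. Existence, uniqueness and ergodicity follow in Section \ref{sc:gen}, and Section \ref{sc:strong} treats the common dynamics.

\section{The models}\label{sc:mod}

We use the models of \cite{bb}. Fix \(-\infty\le\il\le0\le\ir\le\infty\) and \(-\infty\le\omin\le0<\omax\le\infty\), and let \(\La=\Zb\cap[\il,\ir]\), \(I=\Zb\cap[\omin,\omax]\). We assume that \(\La\) is infinite, and work on the whole of \(I^\La\) with the product topology.

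Bond \(i\) joins the sites \(i\) and \(i+1\). The bonds of a set of sites are those with at least one endpoint in it. The configuration \(\un z^{i,j}\) is obtained from \(\un z\) by moving a particle from \(i\) to \(j\), ignoring sites outside the volume. Each bond \(i\) of \(\La\) has a right jump \(\un z\to\un z^{i,i+1}\) of rate \(g_i^+(\un z)\) and a left jump \(\un z\to\un z^{i+1,i}\) of rate \(g_i^-(\un z)\). We write \(\nabla_i^\pm\vp\) for the increments of a function \(\vp\) under these jumps. On the set \(\Cc\) of bounded cylinder functions the generator is
\[
 L\vp=\sum_i\bigl(g_i^+\nabla_i^+\vp+g_i^-\nabla_i^-\vp\bigr).
\]

In the bulk \(g_i^+(\un z)=\pf(z_i,z_{i+1})\) and \(g_i^-(\un z)=\qf(z_i,z_{i+1})\), where
\[
 \pf(y,z)=p\,s(y,z+1)f(y),\qquad\qf(y,z)=q\,s(y+1,z)f(z),\qquad\tfrac12<p=1-q<1.
\]
If \(\il\) is finite, then \(g^+_{\il-1}=\pf_\il(z_\il)\) and \(g^-_{\il-1}=\qf_\il(z_\il)\) are reservoir rates. Likewise \(g^+_\ir=\pf_\ir(z_\ir)\) and \(g^-_\ir=\qf_\ir(z_\ir)\) if \(\ir\) is finite. A rate vanishes exactly when its jump would leave \(I^\La\). The functions \(f\) and \(s\) are positive for arguments in \(I\setminus\{\omin\}\), and at finite endpoints we set \(f(\omin)=0\) and \(1/f(\omax+1)=0\).

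The rates are \emph{attractive}: \(g_i^+\) is non-decreasing in \(z_i\) and non-increasing in \(z_{i+1}\), and \(g_i^-\) has the opposite monotonicity. Consequently \(s\) is non-increasing in each variable, while \(f\), \(y\mapsto s(y,z)f(y)\) and \(z\mapsto s(y,z)f(z)\) are non-decreasing.

Let \(\tmax=\lim_{z\to\infty}\ln f(z)\) if \(\omax=\infty\), and \(\tmax=\infty\) otherwise. Let \(\tmin=\lim_{z\to-\infty}\ln f(z)\) if \(\omin=-\infty\), and \(\tmin=-\infty\) otherwise. For \(\tmin<\te<\tmax\) define the log-concave probability distribution
\[
 \mu^\te(z)=\frac1{Z(\te)}\,\frac{\e{\te z}}{f(z)!}\quad(z\in I),\qquad f(0)!=1,\quad f(z)!=f(z)\cdot f(z-1)!.
\]
Its mean \(\vr(\te)=(\ln Z)'(\te)\) is strictly increasing. With \(\al=\ln p-\ln q\) and \(\te_i=c+i\al\), the \emph{product blocking measure} is
\[
 \un\mu^c=\bigotimes_{i\in\La}\mu^{\te_i}.
\]
We call \(c\) \emph{admissible} if \(\tmin<\te_i<\tmax\) for all \(i\in\La\) and, at the finite boundaries,
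\begin{equation}
 \frac{\qf_\il(z+1)}{\pf_\il(z)}=\frac{f(z+1)}{\e{\te_\il}},\qquad\frac{\pf_\ir(z+1)}{\qf_\ir(z)}=\frac{f(z+1)}{\e{\te_\ir}}\qquad(z,\,z+1\in I).\label{eq:bdry}
\end{equation}
These are the hypotheses of \cite[Theorem 3.1]{bb} without countability. Since \(\mu^\te(z)f(z)=\e\te\mu^\te(z-1)\), they give detailed balance: for every bond \(i\) and Borel \(F\ge0\),
\begin{equation}
 \int g_i^+(\un z)F(\un z^{i,i+1})\,\un\mu^c(\mathrm d\un z)=\int g_i^-(\un z)F(\un z)\,\un\mu^c(\mathrm d\un z).\label{eq:db}
\end{equation}
In particular we can set \(a_i=\un\mu^c(g_i^+)=\un\mu^c(g_i^-)\).

We couple processes in the usual way, as in \cite{brss}. The \emph{clocks} are independent unit Poisson processes \(\mathcal N_i^\pm\) on \((0,\infty)^2\), independent of the initial state. A point \((t,v)\in\mathcal N_i^\pm\) triggers the corresponding jump if \(v\) is at most the rate of that jump at time \(t-\). The \emph{current} \(J_i(t)\) is the number of right jumps minus the number of left jumps across bond \(i\) up to time \(t\).

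Let \(V\subset\La\) be a finite interval of at least two sites. A \emph{finite system} on \(V\) is a chain on \(I^V\), driven by the clocks, in which each bond of \(V\) is either \emph{closed}, with rates zero, or \emph{open}, with rates \(\un\mu^c(g_i^\pm\,|\,\un z_V)\). This conditional expectation only affects bonds joining \(V\) to \(\La\setminus V\), and it preserves attractivity and \eqref{eq:db}.

\begin{lm}\label{lm:fin}
For admissible \(c\), every \(a_i\) is finite. Finite systems do not explode, even if some of their jumps are suppressed. Each finite system is reversible for the marginal of \(\un\mu^c\).
\end{lm}

Unless stated otherwise, all systems start from the same \(\un\om(0)\sim\un\mu^c\), and coordinates outside \(V\) are frozen. Let \(V_n=\La\cap[-n,n]\). We write \(\un\om^{n,\circ}\) for the system on \(V_n\) with all bonds open, and \(\un\om^n\) for the one in which exactly the bonds joining \(V_n\) to \(\La\setminus V_n\) are closed.

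\section{Results}\label{sc:res}

A \emph{\(\un\mu^c\)-solution} is a c\`adl\`ag process \(\un\eta\) in \(I^\La\) such that \(\un\eta(t)\sim\un\mu^c\) for all \(t\), and \(\vp(\un\eta(t))-\int_0^tL\vp(\un\eta(v))\di v\) is a martingale for all \(\vp\in\Cc\). A \emph{kernel} is a family of probability measures \(P_t(\un z,\cdot)\) on \(I^\La\), Borel in \((t,\un z)\). A process is \emph{Markov} with this kernel if
\[
 \Pv\{\un\eta(\tau+t)\in\cdot\,|\,\Fc_\tau\}=P_t(\un\eta(\tau),\cdot)\qquad\text{a.s.}
\]
for all deterministic \(t,\tau\ge0\), in its natural filtration. It is \emph{strong Markov} if this holds on \(\{\tau<\infty\}\) for all stopping times \(\tau\), in the usual augmentation of that filtration.

\begin{tm}\label{tm:main}
Let \(c\) be admissible.
\begin{enumerate}
\item[(a)] There is a process \(\un\om\), driven by the clocks with the rates \(g_i^\pm\), such that for all \(i\in\La\) and \(T<\infty\)
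\[
 \lim_{n\to\infty}\Pv\bigl\{\om_i^n(t)=\om_i^{n,\circ}(t)=\om_i(t)\text{ for all }t\le T\bigr\}=1.
\]
It is a strong Markov \(\un\mu^c\)-solution, and \(\un\mu^c\) is reversible for it.
\item[(b)] Any \(\un\mu^c\)-solution that is strong Markov, or that is Markov and reversible, has the same law as \(\un\om\).
\end{enumerate}
\end{tm}

We call \(\un\om\) the \emph{\(c\)-process}. By (b), it is the stationary chain of \cite{bb} whenever that chain is defined. The theorem rests on the next inequality. For distinct bonds \(i\) and \(j\), let \(Q_{i,j}\) be the largest atom of the \(\un\mu^c\)-distribution of the sum of the occupation numbers between them.

\begin{tm}\label{tm:close}
Let \(i\ne j\) be bonds of a finite system, and let \(\bar J_i\) be the current in the system obtained by closing bond \(j\). Then
\[
 \Ev|J_i(t)-\bar J_i(t)|\le12\,t\,a_i\,Q_{i,j}.
\]
\end{tm}

The only mean rate in this bound is that of the bond where the current is measured. This is why the speed of the process far from the origin plays no role.

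When \(\La=\Zb\) and \(I\) is finite, a conserved quantity splits \(\un\mu^c\) into countably many ergodic components that do not depend on \(c\) \cite{bb}. For infinite \(I\) the picture is the opposite one.

\begin{tm}\label{tm:erg}
Let \(c\) be admissible.
\begin{enumerate}
\item[(a)] If \(\La\ne\Zb\) or \(I\) is infinite, then the \(c\)-process is mixing: \(P_t\vp\to\un\mu^c(\vp)\) in \(L^2(\un\mu^c)\) as \(t\to\infty\), for all \(\vp\in L^2(\un\mu^c)\).
\item[(b)] If \(\La=\Zb\) and \(I\) is infinite, then the measures \(\un\mu^b\), \(b\in\Rb\), are mutually singular. Every probability measure satisfying the detailed balance relations \eqref{eq:db} is a mixture of these and, if \(I\) has a finite endpoint, the point mass on the configuration constantly equal to that endpoint.
\end{enumerate}
\end{tm}

Given Theorem \ref{tm:main}, this follows by familiar arguments. See Georgii \cite{geo} for canonical Gibbs measures, and Sethuraman \cite{seth} and Kraaij \cite{kraaij} for ergodicity of product measures under conditions on the rates.

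On \(\La=\Zb\) either all \(c\in\Rb\) are admissible or none is, and the rates do not involve \(c\). We can therefore ask if the \(c\)-processes belong to one dynamics. Put
\[
 R_n(c)=\sum_{i=-n}^n\vr(c+i\al).
\]

\begin{tm}\label{tm:strong}
Let \(\La=\Zb\), let \(I\) be infinite, and let all \(c\) be admissible.
\begin{enumerate}
\item[(a)] There is a kernel with which every \(c\)-process is Markov.
\item[(b)] There is a kernel with which every \(c\)-process is strong Markov, provided that
\begin{equation}
 \limsup_{n\to\infty}\frac{R_n(b')-R_n(b)}n=\infty\qquad\text{for all }b<b'.\label{eq:crit}
\end{equation}
\item[(c)] For zero range and bricklayers processes, \eqref{eq:crit} is also necessary. More precisely, suppose it fails for \(b<b'\), and let \(b<c<b'\). For all small enough \(\ve>0\), the \(c\)-process visits each Borel set of positive \(\un\mu^{c+\ve}\)-measure with positive probability, and \(\un\mu^{c+\ve}\) is not stationary for any kernel with which the \(c\)-process is strong Markov.
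\end{enumerate}
\end{tm}

In case (c) the parameter \(c\) acts as a reservoir at infinity. It can be read off from the configuration at any fixed time, but not at all times simultaneously.

The \(c\)-process is constructed from \(\un\mu^c\)-almost every initial state. It can be realized on an invariant Borel state space (Remark \ref{rm:hunt}), which we do not describe explicitly. We do not know whether the Markov assumptions in Theorem \ref{tm:main}(b) can be dropped.

\section{Models we newly cover}\label{sc:ex}

In this section \(\La=\Zb\), and \(f\) is any non-decreasing function with \(f(z)\to\infty\) as \(z\to\infty\). In both examples this divergence is exactly what makes \(\un\mu^c\) well defined.

\subsection{Asymmetric zero range}

Here \(\omin=0\), \(\omax=\infty\) and \(s\equiv1\). The mean rate of jumps out of site \(i\) is \(\e{\te_i}\). Theorem \ref{tm:main} applies however fast \(f\) grows.

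The choice of approximation matters. Take \(f(z)=z^2\), delete the particles of \(\un\om(0)\) outside \([-n,n]\), let the others move on \(\Zb\), and pass to the increasing limit \(\un\eta\) as in \cite{aaj}. The successive positions of each particle follow a random walk with drift, and \(\vr(\te)\le\e{\te/2}\) by Jensen's inequality. Counting jumps out of the origin gives
\[
 \int_0^\infty\Ev f(\eta_0(t))\di t\le\frac1{p-q}\sum_{j\in\Zb}\vr(\te_j)\min\{1,\e{-\al j}\}<\infty.
\]
Stationarity would make the integrand equal to \(\e c\), so this limit does not preserve \(\un\mu^c\).

\subsection{Asymmetric bricklayers}

Here \(I=\Zb\), \(f(z)f(1-z)=1\) and \(s(y,z)=1+1/(f(y)f(z))\). Thus
\[
 \pf(y,z)=p\Bigl(f(y)+\frac1{f(z+1)}\Bigr),\qquad\vr(-\te)=-\vr(\te).
\]
The density is unbounded in both directions, and again Theorem \ref{tm:main} applies to every \(f\).

\begin{cor}
For zero range and bricklayers processes, a kernel with which all \(c\)-processes are strong Markov exists if \(f(z+1)/f(z)\to1\) as \(z\to\infty\). It does not exist if \(\liminf_{z\to\infty}z^{-1}\ln f(z)>0\), in particular for the exponential bricklayers process \(f(z)=\e{\beta(z-1/2)}\), \(\beta>0\).
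\end{cor}
\begin{proof}
In the first case, if \(m\) is a mode of \(\mu^\te\), then \(\mu^\te(m+k)/\mu^\te(m)\to1\) for each fixed \(k\) as \(\te\to\infty\). Hence the variance \(\vr'(\te)\) tends to infinity, and \eqref{eq:crit} holds. In the second case, \(\mu^\te(f)=\e\te\) and Jensen's inequality give \(\vr(\te)=O(\te)\) as \(\te\to\infty\). Then \(R_n(b+\al)-R_n(b)=\vr(b+(n+1)\al)-\vr(b-n\al)=O(n)\) for every \(b\).
\end{proof}

\section{Closing a bond}\label{sc:close}

From now on \(C\) denotes finite constants that may depend on the model and on fixed parameters such as \(c\). We will often use that, for \(G\ge0\) on \(\Zb\) and \(\xi\sim\mu^\te\),
\begin{equation}
 \Ev f(\xi)G(\xi)\le\e\te\Ev G(\xi+1),\qquad\Ev\frac{G(\xi)}{f(\xi+1)}\le\e{-\te}\Ev G(\xi-1).\label{eq:shift}
\end{equation}
The first is an equality if \(\omax=\infty\), the second if \(\omin=-\infty\).

\begin{proof}[Proof of Lemma \ref{lm:fin}]
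Attractivity gives
\[
 s(y,z)\le s(1,1)\bigl(1+f(1)/f(y)\bigr)\bigl(1+f(1)/f(z)\bigr),
\]
and therefore
\begin{equation}
 \pf(y,z)+\qf(z,y)\le C\bigl(1+f(y)\bigr)\Bigl(1+\frac1{f(z+1)}\Bigr).\label{eq:rates}
\end{equation}
By \eqref{eq:shift}, \(a_i<\infty\) in the bulk. At a left boundary, \(\pf_\il(z)\le\pf_\il(0)\) for \(z\ge0\), and \(\pf_\il(z)\le\e{\te_\il}\qf_\il(1)/f(z+1)\) for \(z<0\) by \eqref{eq:bdry}. The rate \(\qf_\ir\) is bounded in the same way.

For non-explosion we adapt the maximal height argument of \cite{brss,bb}. The quantity \(\max_mJ_m(t)\) can only increase at a bond \(m\) that attains the maximum. There \(\om_m(t)\le\om_m(0)\) and \(\om_{m+1}(t)\ge\om_{m+1}(0)\), so the right jump rate is at most its initial value. The same applies to the minimum and left jumps. The currents are thus bounded by Poisson processes, whether or not jumps are suppressed, and only finitely many states are visited in bounded time. Finally, a non-explosive chain with detailed balance is reversible.
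\end{proof}

We need two orderings. The first is sitewise. The following is a case of Efron's theorem \cite{efron}.

\begin{lm}\label{lm:efron}
Let \(X\) be the sum of the occupation numbers in a finite interval \(W\subset\La\), and let \(k\le x\) be possible values of \(X\). Then \(\un\om'\sim\un\mu^c(\cdot\,|\,X=k)\) and \(\un\om\sim\un\mu^c(\cdot\,|\,X=x)\) can be coupled so that \(\un\om'\le\un\om\), with equality outside \(W\).
\end{lm}
\begin{proof}
This is trivial for a single site. Otherwise run the system on \(W\) with just its two end bonds closed, from two ordered states with sums \(k\) and \(x\). Attractivity keeps the states ordered. The two chains are irreducible and converge in law to the two conditioned measures.
\end{proof}

The second ordering is that of \emph{heights} \(h_m(t)=h_m(0)+J_m(t)\), indexed by the bonds of \(V\) and satisfying \(\om_m=h_{m-1}-h_m\). Suppose that \(h_m=h'_m\), and \(h\le h'\) at the neighboring bonds. Then \(\om_m\le\om'_m\) and \(\om_{m+1}\ge\om'_{m+1}\), for those of the two sites that lie in \(V\). By attractivity we obtain the following \emph{comparison principle}. If two systems use the same rate functions at bond \(m\), then no clock at this bond can destroy \(h\le h'\). This remains true if right jumps of \(h\) or left jumps of \(h'\) are suppressed.

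We turn to Theorem \ref{tm:close}. The argument is symmetric under reflection of space, so let \(i<j\). Fix \(t\) and abbreviate
\[
 J=J_i(t),\qquad\bar J=\bar J_i(t),\qquad X=\sum_{m=i+1}^j\om_m(0),\qquad Q=Q_{i,j}.
\]
For an integer \(K\ge0\), let \(J^K\) be the current across bond \(i\) at time \(t\) when right jumps across bond \(j\) are suppressed so as to keep \(J_j\le K\). Define \(J_{(K)}\) similarly, suppressing left jumps to keep \(J_j\ge-K\). By comparison, \(J^K\le J\le J_{(K)}\). The total effect of these barriers can be computed exactly.

\begin{lm}\label{lm:cap}
We have \(\Ev J=0\), \(\Ev J^2\le2ta_i\), and
\begin{equation}
 \sum_{K\ge0}\Ev(J-J^K)=\sum_{K\ge0}\Ev(J_{(K)}-J)=\Ev XJ+\tfrac12\Ev J^2.\label{eq:cap}
\end{equation}
\end{lm}
\begin{proof}
Write \(J=M+A\), where \(A\) is the time integral of the difference of the two rates at bond \(i\). Then \(\Ev M=0\) and \(\Ev M^2=2ta_i\). Time reversal on \([0,t]\) preserves the law and \(A\), and changes the sign of \(J\). Hence \(2J=M-\hat M\) with \(\hat M\) distributed as \(M\), which gives the first two claims. This is the forward--backward decomposition of Lyons and Zheng \cite{lz}.

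In the system with the upper barrier put \(\kappa=K-J_j\ge0\). The pair \((\un\om_V,\kappa)\) is a non-explosive chain. It is in detailed balance with the product of \(\un\mu^c\) and counting measure on \(\{0,1,\dots\}\), so this \(\sigma\)-finite measure is invariant. The function \(\sum_{m=i+1}^j\om_m-\kappa\) of the chain equals \(X-K\) at time \(0\), and \(X-K+J^K\) at time \(t\). Let
\[
 \Phi(x)=\sum_{K\ge0}(x-K)^+=\tfrac12x(x+1)-\Phi(-x-1),\qquad x\in\Zb.
\]
For every integer \(N\), invariance gives
\[
 \sum_{K\ge0}\Ev(N+X-K+J^K)^+=\Ev\Phi(N+X)<\infty,
\]
and therefore
\begin{multline*}
 \sum_{K\ge0}\Ev\bigl[(N+X-K+J)^+-(N+X-K+J^K)^+\bigr]\\
 =\Ev\bigl[\Phi(N+X+J)-\Phi(N+X)\bigr].
\end{multline*}
Let \(N\to\infty\). Each bracket on the left increases to \(J-J^K\). Since \(X,J\in L^2\) and \(\Ev J=0\), the right side tends to \(\Ev XJ+\frac12\Ev J^2\). For the lower barrier take \(\kappa=K+J_j\), and repeat the argument with \((-X,-J,-J_{(K)})\) in place of \((X,J,J^K)\).
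\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:close}]
Let \(k\le x\) be possible values of \(X\), and put \(K=x-k\). Couple initial states \(\un\om'\le\un\om\) as in Lemma \ref{lm:efron}, and mark with a prime the currents started from \(\un\om'\). Normalize the initial heights by \(h_i=h'_i=0\). Then \(h\le h'\) and \(h'_j=h_j+K\).

Comparison gives \(J\le J'\) and \(\bar J\le\bar J'\). Thus \(\Ev(J\,|\,X=x)\) and \(\gamma(x):=\Ev(\bar J\,|\,X=x)\) are non-increasing in \(x\). As \(J\) and \(\bar J\) have mean zero, for all \(y\in\Zb\)
\begin{equation}
 \Ev(J;X\le y)\ge0,\qquad\Ev(\bar J;X\le y)\ge0,\qquad\sum_{k\in\Zb}\Ev(J;X\le k)=-\Ev XJ.\label{eq:sign}
\end{equation}

We also have \(J^K\le\bar J'\). Indeed, the barrier keeps the height at bond \(j\) at or below \(h_j+K\), which is the constant height at that bond in the closed system started from \(\un\om'\). The comparison principle then preserves the order at all bonds left of \(j\). Writing \(U=J-\bar J\), we get \(U^+\le(J-J^K)+(\bar J'-\bar J)\), so
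\[
 \Ev(U^+\,|\,X=x)\le\Ev(J-J^{x-k}\,|\,X=x)+\gamma(k)-\gamma(x)\qquad(k\le x).
\]
The same argument with the lower barrier gives
\[
 \Ev(U^-\,|\,X=x)\le\Ev(J_{(k-x)}-J\,|\,X=x)+\gamma(x)-\gamma(k)\qquad(k\ge x).
\]
By \(\Ev U=0\), \(U^+=U^-+U\) and \eqref{eq:sign}, every \(k\) satisfies
\[
 \tfrac12\Ev|U|=\Ev U^+\le\Ev(U^+;X>k)+\Ev(U^-;X\le k)+\Ev(J;X\le k).
\]
Insert the two conditional bounds, multiply by \(\Pv\{X=k\}\le Q\), and sum over \(k\). With \(X^*\) an independent copy of \(X\), \eqref{eq:cap} and \eqref{eq:sign} give
\begin{equation}
 \begin{aligned}
 \tfrac12\Ev|U|&\le2Q\bigl(\Ev XJ+\tfrac12\Ev J^2\bigr)-Q\,\Ev XJ+\Ev|\gamma(X)-\gamma(X^*)|\\
 &\le2ta_iQ+\Ev|\gamma(X)-\gamma(X^*)|,
 \end{aligned}\label{eq:half}
\end{equation}
where we used \(\Ev XJ\le0\).

To bound the last term, let \(F_y=\Pv\{X\le y\}\), and \(d_y=\gamma(y)-\gamma(y+1)\ge0\) whenever \(y\) and \(y+1\) are possible values. Then
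\[
 \begin{aligned}
 \Ev|\gamma(X)-\gamma(X^*)|&=2\sum_yd_yF_y(1-F_y),\\
 -\Ev X\bar J&=\sum_yd_y\,\Ev(X-X^*;\,X^*\le y<X).
 \end{aligned}
\]
Adding to \(X\) an independent uniform variable on \((-\frac12,\frac12)\) produces a density bounded by \(Q\). This shows that
\[
 \Ev(X-y-\tfrac12)^+\ge\frac{(1-F_y)^2}{2Q},\qquad\Ev(X-y-\tfrac12)^-\ge\frac{F_y^2}{2Q}.
\]
Multiplying by \(F_y\) and \(1-F_y\) respectively and adding, we find
\[
 \Ev(X-X^*;X^*\le y<X)\ge\frac{F_y(1-F_y)}{2Q}.
\]
Hence \(\Ev|\gamma(X)-\gamma(X^*)|\le-4Q\,\Ev X\bar J\). Barriers have no effect on a closed bond, so Lemma \ref{lm:cap} gives \(-\Ev X\bar J=\frac12\Ev\bar J^2\le ta_i\). The right side of \eqref{eq:half} is therefore at most \(6ta_iQ\).
\end{proof}

Closing bond \(j\) changes nothing before the first jump across it. Together with the theorem, this gives
\begin{equation}
 \Pv\{J_i(t)\ne\bar J_i(t)\}\le t\,\ve_{i,j},\qquad\ve_{i,j}:=\min\{12a_iQ_{i,j},\,2a_j\}.\label{eq:eps}
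\end{equation}

\begin{lm}\label{lm:eps}
For fixed \(i\), \(\ve_{i,j}\to0\) as \(|j|\to\infty\) along the bonds of \(\La\). If \(\La=\Zb\) and \(I\) is infinite, then also \(\sum_m\vr'(\te_m)=\infty\).
\end{lm}
\begin{proof}
If \(\omin\) is finite, then \(\pf(y,z)\le Cf(y)\), so \(a_j\le C\e{\te_j}\to0\) as \(j\to-\infty\). If \(\omax\) is finite, then \(\pf(y,z)\le C/f(z+1)\), so \(a_j\le C\e{-\te_j}\to0\) as \(j\to\infty\).

In the remaining cases the modes of \(\mu^{\te_m}\) diverge in the direction considered. If \(\mu^{\te_m}(z)>p\), then \(\mu^{\te_m}(z\pm1)/\mu^{\te_m}(z)<q/p\), and by log-concavity \(z\) is also the unique mode of \(\mu^{\te_{m+1}}\). Hence infinitely many sites \(m\) in that direction have \(\max_z\mu^{\te_m}(z)\le p\). Each of them has variance at least \(q/2\). Moreover, the Kolmogorov--Rogozin inequality \cite{rog} bounds the largest atom of a sum of independent integer variables \(\xi_m\) by \(C\bigl(\sum_m(1-\max_z\Pv\{\xi_m=z\})\bigr)^{-1/2}\). Thus \(Q_{i,j}\to0\).
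\end{proof}

\section{General proofs in infinite volume}\label{sc:gen}

Below, \(\langle\cdot,\cdot\rangle\) and \(\|\cdot\|\) refer to \(L^2(\un\mu^c)\). We first prove Theorem \ref{tm:main}(a) apart from the strong Markov property.

\begin{proof}[Construction of the process]
Fix a bond \(i\), take \(n\) large, and let \(\un\zeta\) be \(\un\om^{n,\circ}\) or any \(\un\om^m\) with \(m>n\). Closing at most two bonds turns \(\un\zeta\) into \(\un\om^n\) on \(V_n\). By \eqref{eq:eps} and Lemma \ref{lm:eps}, the probability that the two systems differ at a given site at time \(t\) tends to zero as \(n\to\infty\), uniformly in \(t\le T\) and in the choice of \(\un\zeta\). The expected number of clock points at bond \(i\) used by exactly one of the two systems before time \(T\) is
\[
 \sum_\pm\int_0^T\Ev\bigl|g_i^\pm(\un\om^n(t))-g_i^\pm(\un\zeta(t))\bigr|\di t.
\]
For each sign, the two rates have one fixed integrable distribution. So this expectation also tends to zero, uniformly in \(\un\zeta\).

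By Borel--Cantelli there is a subsequence along which, almost surely, the set of clock points used at any given bond in any bounded time interval is eventually constant. The limiting sets define a c\`adl\`ag process \(\un\om\), to which both full sequences converge as stated. On each bounded space-time window \(\un\om\) agrees with all late members of the subsequence, so it is driven by the clocks with the rates \(g_i^\pm\). Its marginals are \(\un\mu^c\), and as the rates are integrable it is a \(\un\mu^c\)-solution.

The transition operators of \(\un\om^n\) are self-adjoint contractions of \(L^2(\un\mu^c)\). They converge on \(\Cc\), hence strongly, to \(P_t\vp=\Ev(\vp(\un\om(t))\,|\,\un\om(0))\). Passing to the limit in the finite dimensional distributions shows that \(\un\om\) is a reversible Markov process with semigroup \(P_t\).
\end{proof}

For uniqueness we trap an arbitrary solution between the open and the closed systems. This is the comparison of minimal and maximal forms from the theory of Markov uniqueness (see Eberle \cite{eb}), and we include the details. For bounded Borel \(u,v\) and \(\la>0\) let
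\[
 \Dc(u,v)=\sum_i\un\mu^c\bigl(g_i^+\,\nabla_i^+u\,\nabla_i^+v\bigr),\qquad\Dc_\la(u,v)=\Dc(u,v)+\la\langle u,v\rangle,
\]
and write \(\Dc(u)=\Dc(u,u)\le\infty\), and similarly \(\Dc_\la(u)\). By \eqref{eq:db}, left jumps give the same sum, and \(\Dc(u,\psi)=-\un\mu^c(uL\psi)\) for \(\psi\in\Cc\).

\begin{lm}\label{lm:energy}
Let \(\un\eta\) be as in Theorem \ref{tm:main}(b), with kernel \(P'\). For \(\vp\in\Cc\) put \(u=\int_0^\infty\e{-\la t}P'_t\vp\di t\). Then
\[
 \Dc_\la(u)\le\langle\vp,u\rangle,\qquad\Dc_\la(u,\psi)=\langle\vp,\psi\rangle\quad\text{for all }\psi\in\Cc.
\]
\end{lm}
\begin{proof}
For a finite set \(V\), the number of transitions of \(\un\eta_V\) from \(x\) to \(y\ne x\) is \(\int\mathbf1\{\un\eta_V(t-)=x\}\di\mathbf1\{\un\eta_V(t)=y\}\). The martingale problem identifies its compensator. It follows that each discontinuity of \(\un\eta\) is a single jump across one bond, and that these jumps have intensities \(g_i^\pm(\un\eta(t))\).

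The process \(u(\un\eta(t))-\int_0^t(\la u-\vp)(\un\eta(v))\di v\) is a martingale. It is continuous in \(L^2\), as one sees by approximating \(u\) from \(\Cc\). So \(u(\un\eta(t))\) has a c\`adl\`ag modification \(Y_t\). We claim that at all jump times \(\tau\) of \(\un\eta\),
\begin{equation}
 Y_{\tau-}=u(\un\eta(\tau-)),\qquad Y_\tau=u(\un\eta(\tau)).\label{eq:Y}
\end{equation}
The predictable set \(\{t:Y_{t-}\ne u(\un\eta(t-))\}\) has Lebesgue measure zero, so it contains no jump time. This is the first identity. In the strong Markov case, optional stopping gives the second:
\[
 Y_\tau=\Ev\Bigl(\int_0^\infty\e{-\la t}\vp(\un\eta(\tau+t))\di t\,\Big|\,\Fc_\tau\Bigr)=u(\un\eta(\tau)).
\]
In the reversible case, note that \(Y_t\) and \(Y_{t-}\) are the limits of the time averages of \(u(\un\eta)\) over \([t,t+\ve]\) and \([t-\ve,t]\). The two identities in \eqref{eq:Y} are thus properties of the path, and time reversal exchanges them.

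Take expectations in the product rule for \(Y^2\) on \([0,1]\). By stationarity and \eqref{eq:Y},
\[
 0=2\langle u,\la u-\vp\rangle+\Ev[Y]_1\ge2\langle u,\la u-\vp\rangle+2\Dc(u).
\]
The process \(\psi(\un\eta(t))\) is piecewise constant with integrable variation, so the product rule for \(Y_t\psi(\un\eta(t))\) gives
\[
 0=\un\mu^c(uL\psi)+\langle\la u-\vp,\psi\rangle+2\Dc(u,\psi)=\Dc_\la(u,\psi)-\langle\vp,\psi\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(b)]
Keep the notation of the lemma, and take \(n\) so large that \(\vp\) depends only on \(V_n\). Let \(u_n,u_n^\circ\in\Cc\) be the \(\la\)-resolvents of \(\un\om^n\) and \(\un\om^{n,\circ}\) applied to \(\vp\). By the construction, both converge in \(L^2\) to \(G_\la\vp:=\int_0^\infty\e{-\la t}P_t\vp\di t\).

Let \(\Dc^n_\la\) be \(\Dc_\la\) with the sum restricted to the open bonds of \(\un\om^n\). The resolvent equations and \eqref{eq:db} give \(\Dc_\la^n(u_n,v)=\langle\vp,v\rangle\) for all bounded Borel \(v\), and \(\Dc_\la(u_n^\circ)=\langle\vp,u_n^\circ\rangle\). By Lemma \ref{lm:energy},
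\begin{equation}
 0\le\Dc_\la^n(u-u_n)\le\Dc_\la(u)-2\langle\vp,u\rangle+\langle\vp,u_n\rangle\le\langle\vp,u_n\rangle-\langle\vp,u\rangle,\label{eq:upper}
\end{equation}
and consequently
\begin{equation}
 \Dc_\la(u-u_n^\circ)=\Dc_\la(u)-\langle\vp,u_n^\circ\rangle\le\langle\vp,u_n-u_n^\circ\rangle\longrightarrow0.\label{eq:core}
\end{equation}
Thus \(u=G_\la\vp\) for all \(\la>0\) and \(\vp\in\Cc\). Uniqueness of Laplace transforms and right continuity give \(P'_t=P_t\) on \(L^2(\un\mu^c)\), so the two processes have the same law.
\end{proof}

The next lemma completes Theorem \ref{tm:main}(a). Its proof is the usual construction of quasi-continuous versions \cite{fot}, keeping track of \(c\).

\begin{lm}\label{lm:kernel}
There are kernels \(P_t^c(\un z,\cdot)\), Borel in \((c,t,\un z)\), such that the \(c\)-process is strong Markov with kernel \(P^c\).
\end{lm}
\begin{proof}
For \(\psi\in\Cc\) let \(M_t=\psi(\un\om(t))-\psi(\un\om(0))-\int_0^tL\psi(\un\om(v))\di v\), so that \(\Ev M_T^2=2T\Dc(\psi)\). Let \(\hat M\) be the same martingale for the process reversed on \([0,T]\). Then \(2\psi(\un\om(t))-2\psi(\un\om(0))=M_t+\hat M_{T-t}-\hat M_T\) a.s.\ for each \(t\le T\), and Doob's inequality gives
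\begin{equation}
 \Ev\sup_{t\le T}\psi(\un\om(t))^2\le C(1+T)\,\Dc_1(\psi).\label{eq:max}
\end{equation}

The \(c\)-process is Markov and reversible, so \eqref{eq:core} holds with \(u=G_\la\vp\). Among the \(n\) considered there, let \(n_k(c)\) be the first with \(\langle\vp,u_n-u_n^\circ\rangle\le4^{-k}\). Only finite systems enter this definition, so
\[
 \tilde u_\la(c,\un z)=\limsup_{k\to\infty}u^\circ_{n_k(c)}(\un z)
\]
is a jointly Borel version of \(G_\la\vp\). By \eqref{eq:core} and \eqref{eq:max}, \(u^\circ_{n_k(c)}(\un\om(t))\) a.s.\ converges locally uniformly in \(t\). Hence \(\tilde u_\la(c,\un\om(t))\) is c\`adl\`ag, and optional stopping gives, on \(\{\tau<\infty\}\),
\[
 \Ev\Bigl(\int_0^\infty\e{-\la v}\vp(\un\om(\tau+v))\di v\,\Big|\,\Fc_\tau\Bigr)=\tilde u_\la(c,\un\om(\tau)).
\]

By the Weierstrass theorem, each function \(k\mathbf1_{[m/k,(m+1)/k]}\) is within \(1/k\) in \(L^1(0,\infty)\) of a linear combination of the \(\e{-\la v}\), \(\la=1,2,\dots\) Fix such combinations, take \(m=\lceil kt\rceil\), and let \(k\to\infty\). By right continuity, the upper limit of the corresponding combinations of the \(\tilde u_\la\) is a Borel function \(\Psi_\vp\) with
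\[
 \Ev\bigl(\vp(\un\om(\tau+t))\,|\,\Fc_\tau\bigr)=\Psi_\vp(c,t,\un\om(\tau)).
\]
Let \(\vp\) run through the countably many indicators of \(\{\un z_{V_n}=y\}\). On the Borel set where the numbers \(\Psi_\vp(c,t,\un z)\) form a consistent family of distributions, let \(P_t^c(\un z,\cdot)\) be its Kolmogorov extension. Elsewhere take the point mass at \(\un z\). Conditional probabilities are a.s.\ consistent, so this kernel has the required property.
\end{proof}

\begin{rem}\label{rm:hunt}
By \eqref{eq:core}, \(\Cc\) is dense in the domain of the Dirichlet form of \(P_t\), and the form equals \(\Dc\) on \(\Cc\). By dominated convergence, the cylinder functions that extend continuously to \(\bar I^\La\) are also dense, where \(\bar I\) is the closure of \(I\) in \([-\infty,\infty]\). So the form is regular on this compact space, and has an associated Hunt process \cite[Theorem 7.2.1]{fot}. A Borel set avoided by the stationary process lies in a Borel null set whose complement is invariant \cite[Theorem 4.1.1]{fot}. Applied to \(\bar I^\La\setminus I^\La\), this gives a Borel state space \(\Omega^c\subseteq I^\La\) of full \(\un\mu^c\)-measure on which the dynamics is a Hunt process.
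\end{rem}

We prepare for the last two theorems. Let \(\La=\Zb\), let \(I\) be infinite, and put \(S_n(\un z)=\sum_{i=-n}^nz_i\). By Lemma \ref{lm:eps}, \(R_n'(c)\uparrow\infty\) for every \(c\), so
\begin{equation}
 R_n(b')-R_n(b)\longrightarrow\infty\qquad\text{for all }b<b'.\label{eq:Rinf}
\end{equation}
Since \(\ln\un\mu^c(\e{\pm\de S_n})=\int_c^{c\pm\de}R_n(b)\di b\), for \(\de>0\) we have
\begin{equation}
 \un\mu^c\{S_n\ge R_n(c+\de)+x\}\le\e{-\de x},\qquad\un\mu^c\{S_n\le R_n(c-\de)-x\}\le\e{-\de x}.\label{eq:chern}
\end{equation}
Set \(c_n=R_n^{-1}(S_n)\), interpreted as \(\pm\infty\) at an extreme value of \(S_n\). The last two displays show that
\begin{equation}
 c_n\to b\quad\text{in }\un\mu^b\text{-probability, for every }b\in\Rb.\label{eq:cn}
\end{equation}

\begin{proof}[Proof of Theorem \ref{tm:erg}]
We begin with (b). Mutual singularity follows from \eqref{eq:cn}. Let \(\vp\) be the indicator of an event \(\{z_i\ge y_i\text{ for all }i\in W\}\), with \(W\) finite and \(y_i\in I\). For large \(n\), \(\vp_n(k)=\un\mu^b(\vp\,|\,S_n=k)\) does not depend on \(b\), and it is non-decreasing in \(k\) by Lemma \ref{lm:efron}. Hence
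\[
 \un\mu^b(\vp)-\un\mu^b\{S_n>k\}\le\vp_n(k)\le\un\mu^b(\vp)+\un\mu^b\{S_n<k\}\qquad(b\in\Rb).
\]
Together with \eqref{eq:cn} this shows that, along any subsequence,
\begin{equation}
 c_n(\un z)\to c^*\in[-\infty,\infty]\quad\text{implies}\quad\vp_n(S_n(\un z))\to\lim_{b\to c^*}\un\mu^b(\vp).\label{eq:ens}
\end{equation}

Let \(\nu\) satisfy \eqref{eq:db}. The \(\sigma\)-algebras \(\mathcal E_n=\sigma(S_n;\,z_i,|i|>n)\) decrease. Detailed balance and irreducibility give \(\nu(\vp\,|\,\mathcal E_n)=\vp_n(S_n)\), and this converges \(\nu\)-a.s.\ to \(\nu(\vp\,|\,\bigcap_n\mathcal E_n)\). For \(\nu\)-almost every \(\un z\), choose a limit point \(c^*\) of \(c_n(\un z)\) and apply \eqref{eq:ens} to the countably many \(\vp\). If \(c^*\) is finite, the conditional distribution given \(\bigcap_n\mathcal E_n\) is \(\un\mu^{c^*}\). If \(c^*=\pm\infty\), the limits in \eqref{eq:ens} come from a probability measure on \(I^\Zb\) only when the corresponding endpoint of \(I\) is finite, and then from the stated point mass. This proves (b).

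For (a), let \(\Pi\) and \(\Pi_n\) be the projections onto the invariant functions of \(\un\om\) and \(\un\om^n\). Multiply \eqref{eq:upper} by \(\la\) and let \(\la\to0\) to get \(\|\Pi\vp\|\le\|\Pi_n\vp\|\). If \(\La\ne\Zb\), then for large \(n\) the chain \(\un\om^n\) has a reservoir and is irreducible on \(I^{V_n}\), so \(\Pi_n\vp=\un\mu^c(\vp)\). Otherwise \(\Pi_n\vp=\vp_n(S_n)\to\un\mu^c(\vp)\) in \(L^2\) by \eqref{eq:cn} and \eqref{eq:ens}. In both cases \(\Pi\vp\) is constant. Our indicators span a dense subspace of \(L^2\), and \(P_t\to\Pi\) strongly by the spectral theorem.
\end{proof}

\section{Zero range, bricklayers, and the strong Markov property}\label{sc:strong}

In this section \(\La=\Zb\) and \(I\) is infinite. The positive statements come from recovering \(c\) from the configuration.

\begin{proof}[Proof of Theorem \ref{tm:strong}(a) and (b)]
For rationals \(b<b'\) put
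\[
 \de=\frac{b'-b}3,\qquad\Delta_n=R_n(b'-\de)-R_n(b+\de),\qquad x_n=R_n(b+\de)+\frac{\Delta_n}2.
\]
By \eqref{eq:chern},
\begin{equation}
 \begin{aligned}
 \un\mu^c\{S_n\ge x_n-2\}&\le C\e{-\de\Delta_n/2}&&\text{for }c\le b,\\
 \un\mu^c\{S_n\le x_n+2\}&\le C\e{-\de\Delta_n/2}&&\text{for }c\ge b'.
 \end{aligned}\label{eq:test}
\end{equation}
Using \eqref{eq:Rinf}, choose an infinite set \(\mathbb N_{b,b'}\) of indices along which these bounds are summable. Under \eqref{eq:crit}, choose it so that also \(\Delta_n/n\to\infty\). Define the Borel function
\[
 \hat c(\un z)=\inf\bigl\{b'\in\mathbb Q:\ \exists\,b\in\mathbb Q,\ b<b',\ S_n(\un z)<x_n\text{ for all large }n\in\mathbb N_{b,b'}\bigr\},
\]
replacing infinite values by \(0\). By Borel--Cantelli, \(\hat c=c\) holds \(\un\mu^c\)-a.s. Lemma \ref{lm:kernel} then gives (a) with
\[
 P_t(\un z,\cdot)=P_t^{\hat c(\un z)}(\un z,\cdot).
\]

For (b) it is enough to show that a.s.\ \(\hat c(\un\om(t))=c\) for all \(t\). Let \(c\le b\). To enter \(\{S_n\ge x_n\}\), the process must jump across bond \(n\) or \(-n-1\) from a state with \(S_n\ge x_n-1\). By \eqref{eq:rates} and \eqref{eq:shift}, the expected number of such jumps up to time \(T\) is at most \(CT\e{\al n}\un\mu^c\{S_n\ge x_n-2\}\). Thus \eqref{eq:test} gives
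\[
 \Pv\{S_n(\un\om(t))\ge x_n\text{ for some }t\le T\}\le C(1+T)\e{\al n-\de\Delta_n/2},
\]
which is summable over \(\mathbb N_{b,b'}\). For \(c\ge b'\) the same bound holds for visits to \(\{S_n\le x_n\}\). Borel--Cantelli finishes the proof.
\end{proof}

Now consider a zero range or bricklayers process for which \eqref{eq:crit} fails for \(b<b'\). Fix \(c\) and \(\de>0\) with \(b\le c-\de\) and \(c+\de\le b'\). Let \(W_n=\Zb\cap[-n,n]\) for bricklayers, and \(W_n=\Zb\cap(-\infty,n]\) for zero range. There is a constant \(B\) with
\begin{equation}
 \sum_{i\in W_n}\bigl(\vr(\te_i+\de)-\vr(\te_i-\de)\bigr)\le B(n+1)\qquad(n\ge0).\label{eq:B}
\end{equation}
For zero range we used here that \(\vr(\te)=O(\e\te)\) as \(\te\to-\infty\). The next lemma says that distant sites relax exponentially fast. Let \(E_k\) denote integration over the coordinate \(z_k\) with respect to \(\mu^{\te_k}\).

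\begin{lm}\label{lm:poin}
For \(\psi\in\Cc\), and for all \(k\ge0\) (zero range) or all \(k\in\Zb\) (bricklayers),
\[
 \|\psi-E_k\psi\|\le C(1+|k|)\,\e{-\al|k|/2}\,\Dc(\psi)^{1/2}.
\]
\end{lm}
\begin{proof}
Let \(e_i\) be a single particle at site \(i\). Since \(\pf(y,z)\ge pf(y)\), the equality in \eqref{eq:shift} gives
\[
 \Dc(\psi)\ge p\sum_i\e{\te_i}\|\psi(\cdot+e_{i+1})-\psi(\cdot+e_i)\|^2.
\]
For large \(i\) we have \(\psi(\cdot+e_i)=\psi\). Telescoping and Cauchy--Schwarz therefore give
\begin{equation}
 \|\psi(\cdot+e_k)-\psi\|^2\le C\e{-\al|k|}\Dc(\psi)\qquad(k\ge0).\label{eq:grad}
\end{equation}
For bricklayers also \(\pf(y,z)\ge p/f(z+1)\). The second equality in \eqref{eq:shift} then gives the same bound on \(\|\psi(\cdot-e_k)-\psi\|^2\) for \(k\le0\).

It remains to prove a one-site Poincar\'e inequality for \(\mu=\mu^{\te_k}\). Let \(m\) be a mode of \(\mu\). The one-site version of \eqref{eq:chern} and \eqref{eq:B} put half of the mass of \(\mu\) on an interval of length \(C(1+|k|)\), so \(1/\mu(m)\le C(1+|k|)\). Log-concavity gives \(\mu[z,\infty)\le\mu(z)/\mu(m)\) for \(z\ge m\). For bounded \(G\) with \(G(m)=0\), summation by parts and Cauchy--Schwarz yield
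\[
 \begin{aligned}
 \sum_{z>m}\mu(z)G(z)^2&=\sum_{z>m}\mu[z,\infty)\bigl(G(z)^2-G(z-1)^2\bigr)\\
 &\le\frac2{\mu(m)}\Bigl(\sum_{z>m}\mu(z)\bigl(G(z)-G(z-1)\bigr)^2\Bigr)^{\frac12}\Bigl(\sum_{z>m}\mu(z)G(z)^2\Bigr)^{\frac12},
 \end{aligned}
\]
where we used \(\mu(z)\le\mu(z-1)\). The same holds below the mode. Hence every bounded \(G\) satisfies
\[
 \operatorname{Var}_\mu G\le\frac4{\mu(m)^2}\sum_z\min\{\mu(z),\mu(z+1)\}\bigl(G(z+1)-G(z)\bigr)^2.
\]
Combine this with \eqref{eq:grad} and its counterpart for \(k\le0\).
\end{proof}

We now find exceptional times by a second moment argument, a method familiar from dynamical percolation \cite{hps}.

\begin{proof}[Proof of Theorem \ref{tm:strong}(c)]
Take \(0<\ve\le\de/2\) with \(\ve B<\al\), and let \(c'=c+\ve\). The squared \(L^2\) norm of the one-site density \(\mu^{\te_i+\ve}/\mu^{\te_i}\) has logarithm
\[
 \ln Z(\te_i+2\ve)-2\ln Z(\te_i+\ve)+\ln Z(\te_i)\le\ve\bigl(\vr(\te_i+2\ve)-\vr(\te_i)\bigr).
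\]
By \eqref{eq:B}, the marginal of \(\un\mu^{c'}\) on \(W_n\) has a density \(\Gamma_n\) with respect to that of \(\un\mu^c\), and \(\|\Gamma_n\|^2\le\e{\ve B(n+1)}\). For zero range, the infinite product defining \(\Gamma_n\) converges as an \(L^2\)-bounded martingale.

For \(k\ge1\) let \(E_{(k)}\) integrate out the one or two sites of \(W_k\setminus W_{k-1}\). Then \(\langle\Gamma_k-\Gamma_{k-1},\psi\rangle=\langle\Gamma_k,\psi-E_{(k)}\psi\rangle\). So by Lemma \ref{lm:poin}, for \(\psi\in\Cc\),
\[
 |\langle\Gamma_n,\psi\rangle|\le\|\Gamma_0\|\,\|\psi\|+C\sum_{k\ge1}k\,\e{(\ve B-\al)k/2}\,\Dc(\psi)^{1/2}\le C\,\Dc_1(\psi)^{1/2},
\]
with \(C\) independent of \(n\). Substitute the open resolvents \(\psi=u_m^\circ\) with \(\la=1\), for which \(\Dc_1(u_m^\circ)=\langle\vp,u_m^\circ\rangle\), and let \(m\to\infty\). This gives \(\langle\Gamma_n,G_1\vp\rangle^2\le C\langle\vp,G_1\vp\rangle\) for \(\vp\in\Cc\), and by density for \(\vp=\Gamma_n\). Therefore
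\begin{equation}
 \Ev\Bigl(\int_0^1\Gamma_n(\un\om(t))\di t\Bigr)^2=2\int_0^1(1-t)\langle\Gamma_n,P_t\Gamma_n\rangle\di t\le2\langle\Gamma_n,G_1\Gamma_n\rangle\le C.\label{eq:second}
\end{equation}

Let \(A=\{\hat c=c'\}\), so that \(\un\mu^{c'}(A)=1\) and \(\un\mu^c(A)=0\). Let \(D\subseteq A\) be compact with \(\un\mu^{c'}(D)>0\). Let \(D_n\) be the set of configurations that agree on \([-n,n]\) with some element of \(D\). These closed sets decrease to \(D\). The variable \(\int_0^1(\Gamma_n\mathbf1_{D_n})(\un\om(t))\di t\) has mean \(\un\mu^{c'}(D_n)\ge\un\mu^{c'}(D)\), so \eqref{eq:second} gives
\[
 \Pv\{\un\om(t)\in D_n\text{ for some }t\le1\}\ge\un\mu^{c'}(D)^2/C.
\]
These events decrease in \(n\). On their intersection, a monotone subsequence of the visiting times produces a \(t\le1\) with \(\un\om(t)\in D\) or \(\un\om(t-)\in D\). As \(\un\mu^c(D)=0\), a.s.\ no jump starts from \(D\), so \(\un\om(t)\in D\) in either case. Every Borel set of positive \(\un\mu^{c'}\)-measure contains such a \(D\), and the first claim follows.

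Suppose finally that the \(c\)-process is strong Markov with a kernel \(P'\) for which \(\un\mu^{c'}\) is stationary. Then \(\int_0^1P'_t(\un z,A)\di t=1\) for \(\un\mu^{c'}\)-almost every \(\un z\), and we can choose \(D\) to consist of such \(\un z\). The first entrance time \(\tau\) of \(D\) is a stopping time, finite with positive probability, and \(\un\om(\tau)\in D\) when it is finite. The strong Markov property gives
\[
 \Ev\Bigl(\int_0^1\mathbf1_A(\un\om(\tau+t))\di t;\ \tau<\infty\Bigr)=\Pv\{\tau<\infty\}>0.
\]
But \(\un\mu^c(A)=0\), so the \(c\)-process a.s.\ spends zero time in \(A\). This is a contradiction.
\end{proof}

\end{document}
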